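\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\ket#1{|#1\rangle}
\def\A{\mathcal{A}}
\def\F{\mathbb{F}_2}
\def\ii{\mathrm{i}}

\begin{document}

\title{$n$-qubit states generated by Clifford gates: the number of CZ gates to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Clifford state, or stabilizer state, is a state obtained from $\ket{0\dots0}$ with controlled-$Z$ (CZ) gates, the Hadamard gate $H$ and the phase gate $P$. Latour and Perdomo showed that five CZ gates suffice for every 5-qubit Clifford state, and they asked for the corresponding number $f(n)$ for $n$ qubits. The best upper bound so far is $n^2/(2\log_2 n)+O(n^2\log\log n/\log^2 n)$. In this paper we determine the order and the sign of the second term. We prove that, for all large $n$,
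$$\frac{n^2}{2(\log_2 n+4.86)}\le f(n)\le\frac{n^2}{2(\log_2 n+1.27)},$$
so that $f(n)=n^2/(2\log_2 n)-\Theta(n^2/\log^2 n)$. The same bounds hold for the number of CZ gates needed to connect any two Clifford states. For real Clifford states and real gates we prove them with the constants $3.46$ and $0.27$, and we show that the conjectured bound $2n-3$ fails for every $n\ge42$.
\end{abstract}

\maketitle
\onecolumngrid

\section{Introduction}

Entanglement is created by non-local gates, and this paper studies how many of them a stabilizer state can require. A {\em local Clifford gate} is a tensor product of one-qubit gates generated by $H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$ and $P=\begin{pmatrix}1&0\\0&\ii\end{pmatrix}$. A {\em Clifford state} is a state prepared from $\ket{0\dots0}$ by local Clifford gates and CZ gates. Let $f(n)$ be the least number of CZ gates that suffices to prepare every $n$-qubit Clifford state, and let $D(n)\ge f(n)$ be the least number that suffices to take any one of these states to any other. Replacing $P$ by $Z=P^2$ gives the {\em real Clifford states} and the numbers $f^r(n)$ and $D^r(n)$. A CZ gate may act on any pair of qubits, and there are no auxiliary qubits or measurements. We ignore global phases, and $\log$ denotes the logarithm in base 2.

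Latour and Perdomo \cite{LP} sorted the 5-qubit Clifford states into 93 orbits under local Clifford gates and computed the action of the CZ gates on these orbits. They obtained $f(5)=5$ and, in the real case, $f^r(5)=7$. They left the determination of $f(n)$ and $f^r(n)$ as two open problems, and they conjectured that $D^r(n)\le2n-3$. Other exhaustive computations cover Clifford operators on 6 qubits \cite{BLM} and, for a restricted kind of circuit, graph states on up to 12 qubits \cite{CDLP}. Bounds for special families of graph states appear in \cite{KMY,DJ}.

For general $n$, the order of growth $n^2/\log n$ follows from the work of Patel, Markov and Hayes \cite{PMH} and of Aaronson and Gottesman \cite{AG}. The sharpest result that we know is due to Tamiya (see Theorem 3.1 in \cite{T}):

\begin{thm}\label{tamiya}
The worst-case number of layers of two-qubit gates needed to prepare an $n$-qubit Clifford state, or to implement a product of CZ gates, is $\frac{n}{\log n}\big(1+O(\frac{\log\log n}{\log n})\big)$.
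\end{thm}

A layer there consists of at most $n/2$ controlled-NOT gates, so this gives
\begin{equation}\label{old}
f(n)\le D(n)\le\frac{n^2}{2\log n}+O\Big(\frac{n^2\log\log n}{\log^2n}\Big).
\end{equation}
The factor $\log\log n$ is typical of constructions that run through all the parities of a small block of qubits. The gates that produce these parities do not depend on the target state. To make their cost negligible, one has to use blocks that are shorter than $\log n$ by a multiple of $\log\log n$.

We build circuits in which the gates already spent on one part of the state supply the choices for the next part. This removes the factor $\log\log n$, and it also brings the count {\em below} $n^2/(2\log n)$. Together with a counting argument, it shows that each of $f$, $D$, $f^r$ and $D^r$ equals
$$\frac{n^2}{2\log n}-\Theta\Big(\frac{n^2}{\log^2n}\Big).$$
For classical circuits, refinements of this kind have been studied by Lozhkin \cite{Lo}.

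Our starting point comes from Goubault de Brugi\`ere, Martiel and Vuillot \cite{GMV}. They add a qubit to a graph state by inserting gates inside an existing circuit, and they choose these gates with a heuristic solver for a syndrome decoding problem. Our contribution is to arrange the insertions so that, for every target state, the later decoding problems provably have short solutions. We use several standard tools: the collision argument of the leftover hash lemma \cite{ILL}, small-bias distributions \cite{NN}, covering by random shifts \cite{La}, and Lupanov's block method (see \cite{JS}). A cheap random shift of the target is also used, for a different purpose, in \cite{T}.

\section{Main results for Clifford states}\label{main}

\begin{thm}\label{thmC}
\begin{itemize}
\item[(a)] For $n\ge6$, all but a fraction $2^{-n/6}$ of the $n$-qubit Clifford states need more than $\dfrac{n(n-6)}{2\log(29n)}$ CZ gates.
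\item[(b)] As $n\to\infty$,
$$D(n)\le\frac{n^2}{2\log n}-\Big(\log\frac4{\sqrt e}-o(1)\Big)\frac{n^2}{2\log^2n}.$$
\end{itemize}
Since $\log29<4.86$ and $\log(4/\sqrt e)>1.27$, for all large $n$ we have
$$\frac{n^2}{2(\log n+4.86)}\le f(n)\le D(n)\le\frac{n^2}{2(\log n+1.27)}.$$
\end{thm}

A Clifford state is described by about $n^2/2$ bits. If we write the number of CZ gates as $n^2/(2(\log n+\delta))$, then $\log n+\delta$ is the number of bits that each gate accounts for. Table \ref{table1} compares the results in these terms.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
states & from (\ref{old}) & this paper, for large $n$\\
\hline
Clifford & $\delta\ge-O(\log\log n)$ & $1.27\le\delta\le4.86$\\
\hline
real Clifford & & $0.27\le\delta\le3.46$\\
\hline
\end{tabular}
\caption{The worst-case number of CZ gates, written as $n^2/(2(\log n+\delta))$.}\label{table1}
\end{table}

The proofs are written so that they also cover the real case. Let $\A=\{X,Y,Z\}$; in Section \ref{real} we will take $\A=\{X,Z\}$. Put $\alpha=|\A|$ and $\lambda=2(\alpha-1)$. For $Q,R\in\A$ and qubits $i\ne j$, let
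$$C(Q_i,R_j)=I-\tfrac12(I-Q_i)(I-R_j).$$
This is a CZ gate conjugated by a local Clifford gate. We call $Q_i$ and $R_j$ its {\em axes}. Conjugation by this gate multiplies a Pauli operator on qubit $i$ by $R_j$ if the operator anticommutes with $Q_i$, and fixes it otherwise.

We prove part (a) here, using the normal form of Cartier and Foata \cite{CF} and a weighted count in the style of \cite{FP}. Part (b) is proved in Section \ref{circuits}.

\begin{proof}[Proof of Theorem \ref{thmC}(a)]
We have $C(-Q_i,R_j)=C(Q_i,R_j)R_j$, so all local gates can be moved to the start of a circuit. A state prepared with $m$ CZ gates is therefore a word of $m$ gates $C(Q_i,R_j)$ applied to one of $(2\alpha)^n$ product states.

Say that two gates {\em conflict} if they have different axes on a common qubit. Gates that do not conflict commute. Take a shortest word for a given operator. Give each gate the level $1$ if it conflicts with no earlier gate, and otherwise $1$ plus the largest level of an earlier gate that conflicts with it. Sorting by level does not change the operator. No gate is repeated within a level, since the two copies would cancel. Thus the operator is determined by a sequence of conflict-free sets $S_1,S_2,\dots$ in which every gate of $S_{r+1}$ conflicts with some gate of $S_r$.

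Put
$$u=\frac1{\alpha^2n},\qquad \varphi=\big(1+(\alpha-1)(e^{1/\alpha}-1)\big)^2,\qquad t=\frac u\varphi.$$
Fix a gate $g$, and let $S$ be a conflict-free set of gates that all conflict with $g$. The members of $S$ that conflict with $g$ on a given qubit share one of $\alpha-1$ axes there, and at most $\alpha n$ gates have a given axis. Hence the sum of $u^{|S|}$ over all such $S$ is at most $\big(1+(\alpha-1)((1+u)^{\alpha n}-1)\big)^2\le\varphi$. Assigning each gate of $S_{r+1}$ to a gate of $S_r$ with which it conflicts, we get, for fixed $S_r$,
$$\sum_{S_{r+1}}t^{|S_{r+1}|}\varphi^{|S_{r+1}|}=\sum_{S_{r+1}}u^{|S_{r+1}|}\le\varphi^{|S_r|}.$$
We allow empty sets and sum over $S_m,S_{m-1},\dots,S_1$ in this order. Since $\varphi\ge1$,
$$\sum t^{|S_1|+\dots+|S_m|}\le\sum_{S_1}u^{|S_1|}\le(1+u)^{\alpha^2n^2/2}\le e^{n/2}.$$
Each word of length at most $m$ contributes at least $t^m$. So the number of states prepared with at most $m$ CZ gates is at most
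\begin{equation}\label{count}
(2\alpha\sqrt e)^n(\alpha^2\varphi n)^m\le2^{10n/3}(\alpha^2\varphi n)^m.
\end{equation}
For $\alpha=3$ we have $\alpha^2\varphi=9(2e^{1/3}-1)^2<29$. If $m\le n(n-6)/(2\log(29n))$, then (\ref{count}) is at most $2^{-n/6}\,2^{n(n+1)/2}$. On the other hand, applying CZ gates and $Z$ gates to $H^{\otimes n}\ket{0\dots0}$ already gives $2^{n(n+1)/2}$ different states.
\end{proof}

\section{Circuits connecting Clifford states}\label{circuits}

For a graph $G$ on the qubits, the graph state is $\ket G=\prod_{ij\in G}\mathrm{CZ}(i,j)\,H^{\otimes n}\ket{0\dots0}$. Every Clifford state differs from a graph state by a local Clifford gate \cite{VDD}. We therefore fix two graphs $G$ and $G'$ and build a circuit that takes $\ket G$ to $\ket{G'}$. Throughout, $n$ is large and all estimates are uniform in $G$ and $G'$. We identify sets of qubits with vectors over $\F$, write $|v|$ for the Hamming weight of $v$, and write $\propto$ for equality up to a nonzero scalar.

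The plan is to add the qubits in batches. A new qubit gets its neighbors by controlling Pauli operators at selected places of the old circuit. This is efficient if different selections usually give different neighborhoods. The gates of the new batch act as random parity checks on later selections, and this keeps the property true for the enlarged circuit.

\medskip
{\bf Inserting gates.} We use the gates $\Lambda_j(Q_i)=C(Q_i,Z_j)$ with $Q\in\A$. Such a gate applies $Q$ to the {\em target} $i$ when the {\em control} $j$ is $1$. Say that a state {\em has graph} $\Gamma$ if it equals $\prod_iP_i^{t_i}\ket\Gamma$ for some integers $t_i$. Its amplitudes are then proportional to $\ii^{\sum t_ix_i}(-1)^{\sum_{ij\in\Gamma}x_ix_j}$, and they determine $\Gamma$. The gates $\Lambda_j(Q_i)$ preserve this class of states. This is clear for $Z$, it follows for $X$ from $\ii^{x_i\oplus x_j}=\ii^{x_i+x_j}(-1)^{x_ix_j}$, and it follows for $Y$ from $Y=PXP^\dagger$. If $\psi$ is in the class and $E$ is a Pauli operator, there is a unique vector $s$ with $E\psi\propto Z^s\psi$.

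Let $U$ be a circuit of such gates on a set $V$ of qubits, and let $\psi=U\ket{G[V]}$, where $G[V]$ is the induced subgraph. A {\em slot} is a pair $(p,Q_i)$, where $p$ is a position before, between or after the gates, $Q\in\A$ and $i\in V$. For a list $F$ of slots, let $U^F$ be the circuit with these Pauli operators inserted. Define the {\em syndrome} $\sigma(F)\in\F^V$ by
$$U^F\ket{G[V]}\propto Z^{\sigma(F)}\psi.$$
For the concatenation of two lists we have $\sigma(FF')=\sigma(F)+\sigma(F')$.

A {\em trajectory} $E$ of $F$ is obtained as follows. Start with any Pauli operator at the input of $U$, conjugate it by each gate in turn, and multiply it by each entry of $F$ when its position is reached. Phases are ignored, and the value $E(p)$ includes the entries at $p$. For a list $\omega$, let $\langle E,\omega\rangle\in\F$ be the parity of the number of entries $(p,Q_i)$ of $\omega$ for which $Q_i$ anticommutes with $E(p)$.

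Now let $K$ be a set of new qubits, with a list $\omega_j$ for each $j\in K$. Form $U'$ by inserting $\Lambda_j(Q_i)$ at $p$ for each entry $(p,Q_i)$ of each $\omega_j$. Gates inserted at the same position go in any order. We identify $p$ with the position of $U'$ just before the gates inserted at $p$. Let $\psi'=U'\ket{G[V\cup K]}$, and let $\sigma'$ be the syndrome for $U'$.

\begin{lem}\label{insert}
\begin{itemize}
\item[(a)] The graph of $\psi'$ agrees on $V$ with the graph of $\psi$. The neighborhood in $V$ of $j\in K$ is $\sigma(\omega_j)+y_j$, where $y_j$ does not depend on the inserted lists.
\item[(b)] For each list $F$ of slots of $U$ there are a trajectory $E$ of $F$ and a vector $\epsilon\in\F^K$, neither depending on the inserted lists, such that $\sigma'(F)$ equals $\sigma(F)$ on $V$ and equals $\epsilon_j+\langle E,\omega_j\rangle$ at each $j\in K$.
\end{itemize}
\end{lem}

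\begin{proof}
(a) The qubits of $K$ are used only as controls. Projecting them onto $\ket{0\dots0}$ turns $\psi'$ into a multiple of $\psi$. Projecting them onto the basis vector with a single $1$ at $j$ gives a multiple of $U^{\omega_j}Z^v\ket{G[V]}$, where $v$ is the set of $G$-neighbors of $j$ in $V$. This is proportional to $Z^{\sigma(\omega_j)+y_j}\psi$, where $y_j$ is defined by $UZ^vU^\dagger\psi\propto Z^{y_j}\psi$. For a state with graph $\Gamma$, the first projection has graph $\Gamma[V]$, and the second is obtained from it by applying $Z$ to the neighbors of $j$ in $V$. The claim follows.

(b) Write $U^F\propto E_FU$ with $E_F$ a Pauli operator. The operator $E_{\rm in}=U^\dagger Z^{\sigma(F)}E_FU$ fixes $\ket{G[V]}$ up to a phase, so up to a phase it is a product of the stabilizer generators $X_i\prod_{k:\,ik\in G[V]}Z_k$. The product of the corresponding generators for $G[V\cup K]$ has the form $E_{\rm in}Z^\epsilon$ with $\epsilon\in\F^K$. Let $E$ be the trajectory of $F$ that starts at $E_{\rm in}$. It ends at $Z^{\sigma(F)}$.

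Placing $E_{\rm in}Z^\epsilon$ at the input of $(U')^F$ does not change the output state. Now move all the Pauli operators to the output. On $V$ they follow the trajectory $E$. A gate $\Lambda_j(Q_i)$ inserted at $p$ contributes a factor $Z_j$ exactly when $Q_i$ anticommutes with $E(p)$, and $Z_j$ commutes with every gate of $U'$.
\end{proof}

{\bf The shape of the circuits.} Put
$$\ell=\log n,\quad B=\lfloor\ell^{1/3}\rfloor,\quad b=\lfloor n/B\rfloor,\quad W=\lceil b/\ell^{10}\rceil,\quad q=\lceil\ell^7\rceil,\quad\eta=(1+\ell^{-2})\,b/W.$$
Split the qubits into {\em batches} $K_1,\dots,K_B$ of size $b$, adding the fewer than $B$ leftover qubits to $K_1$. For $a\ge2$, let $V_a=K_1\cup\dots\cup K_a$ and $d_a=|V_a\setminus V_2|=(a-2)b$. For $3\le c\le B$ define $N_c$ and $k_c$ recursively by
$$N_3=N_4=\lambda b,\qquad N_c=\lambda b\,(k_3+\dots+k_{c-2})\quad(c\ge5),\qquad k_c=\min\Big\{k:\binom{N_c}{k}\ge2^\eta\Big\}.$$
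The following computation is done in the appendix.

\begin{lem}\label{numbers}
The numbers $k_c$ exist, $k_c\le2\ell^9$, and $\binom{N_c}{k_c}\le2^{\eta+2\ell}$. With $M=\sum_{c=3}^{B-1}(B-c)b^2$,
$$\sum_{c=3}^{B-1}(B-c)\,b\,Wk_c=\frac M\ell-\Big(\log\frac\lambda{\sqrt e}+o(1)\Big)\frac{n^2}{2\ell^2}.$$
\end{lem}

We construct circuits $U_a$ on $V_a$ for $a=2,\dots,B$, each from the previous one by insertion. Each circuit contains {\em markers} $0,1,\dots,W$, which are identity gates. Every marker is followed by some gates called {\em probes}. The gates between the probes of marker $\tau-1$ and marker $\tau$ form {\em window} $\tau$. The {\em graph of a window} has one edge $ij$ for each of its gates $\Lambda_j(Q_i)$.

The circuit $U_2$ has no probes. Each of its windows consists of the gates $\Lambda_j(Z_i)$, with $j\in K_2$ and $i\in K_1$, along two edge-disjoint matchings of size $b$. Later, gates are inserted only immediately after a marker, where they become probes, or immediately after a gate of a window, where they join that window. We maintain these properties:

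\begin{itemize}
\item[(P1)] The control of each gate lies in a later batch than its target.
\item[(P2)] The graph of each window of $U_a$ has no multiple edges, and its degrees are at most $\ell^{11a}$.
\item[(P3)] For $3\le c\le a$, each qubit of $K_c$ controls at most $q(W+1)$ probes, and exactly $k_3+\dots+k_{c-1}$ gates in each window (none if $c=3$).
\end{itemize}

A slot is {\em attached} to a window gate if it lies immediately after that gate and its Pauli operator does not commute with the gate. Each window gate has $\alpha-1$ attached slots on each of its qubits, so it has $\lambda$ in all. In each window we group attached slots into {\em pools}. Pools 3 and 4 come from the two matchings. For $c\ge5$, pool $c$ comes from the gates controlled by $K_{c-1}$. Thus pool $c$ has $N_c$ slots and is present in $U_{c-1}$.

A {\em selection of order $a$} consists of a set of $k_c$ slots from pool $c$, for each $3\le c\le a$ and each window. It is {\em separated} if any two of its slots in the same window lie on qubits at distance more than $8B$ in the graph of that window of $U_{a-1}$. Let $\mu_a$ be the uniform distribution on the separated selections of order $a$. For $a=2$ it is concentrated on the empty selection.

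Let $\sigma_a$ be the syndrome for $U_a$, restricted to $V_a\setminus V_2$. The last property says that this syndrome is well spread.

\begin{itemize}
\item[(P4)] For independent $F,F'$ with distribution $\mu_a$, we have $\Pr[\sigma_a(F)=\sigma_a(F')]\le2^{10an^{3/4}-d_a}$.
\end{itemize}

We call this the {\em collision probability} of $\sigma_a$ under $\mu_a$. Adding an independent random vector to a random vector never increases its collision probability, by convexity of the squared Euclidean norm. The circuit $U_2$ satisfies (P1)--(P4), since $d_2=0$.

\begin{lem}\label{windows}
Suppose that $U_a$ satisfies (P1)--(P3), with $a<B$.
\begin{itemize}
\item[(a)] A uniformly random selection of order $a+1$ is separated in a given window with probability at least $1-n^{-2/3}$. It is separated with probability at least $2^{-\sqrt n}$.
\item[(b)] For each $\tau$, move the Pauli operators that a selection has in window $\tau$ forward to marker $\tau$, and multiply them. These $W$ products, up to phases, determine a separated selection of order $a+1$.
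\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\Delta=\ell^{11B}$. In a window, at most $2\Delta\cdot\Delta^{8B+1}=2^{O(B^2\log\ell)}=n^{o(1)}$ attached slots lie within distance $8B$ of a given qubit. List the chosen slots of each pool in random order. Given one chosen slot, any other one is uniform among at least $b$ slots. There are at most $(2B\ell^9)^2$ pairs, so separation fails in the window with probability at most $n^{-1+o(1)}$. The windows are independent, and $(1-n^{-2/3})^W\ge2^{-\sqrt n}$.

(b) View Pauli operators up to phase as binary vectors with basis $\{X_i,Z_i\}$. For $i\in K_c$, give $X_i$ the height $c$ and $Z_i$ the height $-c$. By (P1), conjugation by a gate adds to a basis vector only basis vectors of smaller height, lying on the other qubit of the gate. Fix a window, and let $v(p,Q_i)$ be the result of moving $Q_i\ne I$ from $p$ to the end of the window. Then:
\begin{itemize}
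\item[(i)] $v(p,Q_i)$ has a unique term of greatest height, and this term lies on qubit $i$;
\item[(ii)] $v(p,Q_i)$ is supported within distance $2B$ of $i$, because there are only $2B$ heights.
\end{itemize}
By (i), a nonempty sum of such vectors coming from distinct qubits is nonzero.

By (ii), the vectors of a separated selection have supports of diameter at most $4B$, at distance more than $4B$ from each other. So their sum determines the set of these vectors. It remains to show that distinct attached slots give distinct vectors.

Let $(p,Q_i)$ and $(p',Q'_{i'})$ be distinct slots attached to $g$ and $g'$, with $p\le p'$. By (i) we may assume that $i=i'$. Moving $Q'_i$ from $p$ to $p'$ gives
$$v(p,Q_i)+v(p',Q'_i)=v(p,Q_iQ'_i)+\sum_hv(p_h,R_h).$$
Here $h$ runs over the gates between $p$ and $p'$ that do not commute with $Q'_i$, the position $p_h$ is just after $h$, and $R_h$ is the axis of $h$ on its other qubit. By (P2), the nonzero terms on the right come from distinct qubits. There is at least one such term: if $g\ne g'$ then $g'$ occurs in the sum, and if $g=g'$ then $Q\ne Q'$. Hence the right side is nonzero.
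\end{proof}

{\bf Adding a batch.} The list of a new qubit must have a prescribed syndrome, and it must still look random to many tests. The next lemma, proved in the appendix, achieves both, up to an error that will be cheap to correct.

\begin{lem}\label{sampling}
Let $\pi$ be a distribution on a finite set $\Omega$. Let $\sigma:\Omega\to\F^d$, with $d\le n$, have collision probability at most $2^{n^{4/5}-d}$ under $\pi$. Let $\mathcal E$ and $\mathcal E_0$ be families of at most $2^{3n}$ and at most $n^3$ events. Then there is a set $\mathcal D\subset\F^d$ with $\sum_{v\in\mathcal D}|v|=O(n^{1.95})$ such that, for every $y\in\F^d$, some distribution $\nu_y$ on the support of $\pi$ satisfies:
\begin{itemize}
\item[(a)] if $\nu_y(\omega)>0$, then $\sigma(\omega)+y$ is a sum of at most $2n^{0.95}$ elements of $\mathcal D$;
\item[(b)] $\nu_y(A)\le\pi(A)+n^{-1/4}$ for $A\in\mathcal E$, and $\nu_y(A)\le\pi(A)+1/n$ for $A\in\mathcal E_0$.
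\end{itemize}
\end{lem}

\begin{prop}\label{step}
Suppose that $U_2,\dots,U_a$ satisfy (P1)--(P4), with $a<B$. Then lists for the qubits of $K_{a+1}$ can be inserted so that $U_{a+1}$ satisfies (P1)--(P4) and the following holds. There is a set $\mathcal D_a$ of vectors on $V_a\setminus V_2$, of total weight $O(n^{1.95})$, such that for each $j\in K_{a+1}$ the neighborhoods of $j$ in $G'$ and in the graph of $U_{a+1}\ket{G[V_{a+1}]}$ differ on $V_a\setminus V_2$ by a sum of at most $2n^{0.95}$ elements of $\mathcal D_a$.
\end{prop}

\begin{proof}
Define a distribution $\pi$ on lists of slots of $U_a$ as follows. Draw a selection from $\mu_a$. Then make $q$ independent trials at the position after each marker. With probability $1/2$ a trial adds nothing. Otherwise it adds one of the $2|V_a|$ operators $X_i,Z_i$, chosen uniformly. By (P4), the collision probability of $\sigma_a$ under $\pi$ is at most $2^{n^{4/5}-d_a}$.

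The distribution $\mu_{a+1}$ depends only on $U_a$. For $F,F'$ in its support, let $E$ be the trajectory of $FF'$ in $U_a$ given by Lemma \ref{insert}(b). Let $E_\tau\in\F^{2|V_a|}$ be its value at marker $\tau$. Call the pair {\em close} if $\sum_\tau|E_\tau|\le n/\ell^5$, and {\em far} otherwise.

{\em Close pairs are rare.} At most $(2n(W+1)+1)^{n/\ell^5}\le2^{2n/\ell^4}$ sequences $(E_\tau)$ have total weight at most $n/\ell^5$. Given $F$, the values $E_{\tau-1}$ and $E_\tau$ determine the product that $F'$ contributes in window $\tau$. So, by Lemma \ref{windows}(b), $F$ and $(E_\tau)$ determine $F'$. There are at least $2^{(a-1)W\eta}=2^{(1+\ell^{-2})d_{a+1}}$ selections of order $a+1$. By Lemma \ref{windows}(a), and since $d_{a+1}\ge b$,
\begin{equation}\label{close}
\Pr_{F,F'\sim\mu_{a+1}}[(F,F')\text{ is close}]\le2^{2n/\ell^4+\sqrt n-(1+\ell^{-2})d_{a+1}}\le2^{-d_{a+1}}.
\end{equation}

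{\em Far pairs are detected.} Under $\pi$, each trial at marker $\tau$ multiplies $(-1)^{\langle E,\omega\rangle}$ by an independent sign with mean $1-|E_\tau|/(2|V_a|)\in[0,1]$. For a far pair, the mean of $(-1)^{\langle E,\omega\rangle}$ therefore has absolute value at most $\exp(-q/(2\ell^5))\le1/n$.

{\em The choice of the lists.} Let $\mathcal E$ consist of the events $\langle E,\omega\rangle=0$ and $\langle E,\omega\rangle=1$ for all far pairs. There are at most $2^{BW(\eta+2\ell)}=2^{(1+o(1))n}$ selections, so $|\mathcal E|\le2^{3n}$. Let $\mathcal E_0$ consist of the events ``$\omega$ contains $s$'' for the attached slots $s$ of $U_a$, of which there are at most $n^3$. If $s$ is in a pool $c\le a$, this event has $\pi$-probability at most $2k_c/N_c\le2\ell^9/b$, by Lemma \ref{windows}(a) for $U_{a-1}$. Otherwise it has probability $0$.

Apply Lemma \ref{sampling} to $\pi$ and $\sigma_a$, and let $\mathcal D_a$ be the resulting set. For each $j\in K_{a+1}$, add the vector $y_j$ of Lemma \ref{insert}(a) to the $G'$-neighborhood of $j$, and let $y$ be the restriction of the sum to $V_a\setminus V_2$. Draw $\omega_j$ from $\nu_y$, independently for different $j$. Properties (P1) and (P3) and the statement about neighborhoods hold for every outcome.

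{\em Property (P2).} By separation, the new gates create no multiple edges. A given attached slot lies in each $\omega_j$ with probability at most $3\ell^9/b$. So it lies in more than $\ell^{10}$ of the $b$ lists with probability at most $(3e/\ell)^{\ell^{10}}=o(n^{-3})$. With probability $1-o(1)$ this happens for no slot. In that case the degree of each old qubit grows by a factor of at most $1+2\ell^{10}\le\ell^{11}$. Each new qubit has degree at most $2B\ell^9$. Hence (P2) holds with probability $1-o(1)$.

{\em Property (P4).} By Lemma \ref{insert}(b), the equality $\sigma_{a+1}(F)=\sigma_{a+1}(F')$ requires that $\sigma_a(F)=\sigma_a(F')$ and that each of the $b$ independent bits $\langle E,\omega_j\rangle$ take a prescribed value. For a far pair, each bit does so with probability at most $\frac12+2n^{-1/4}$. By (\ref{close}), the expected collision probability of $\sigma_{a+1}$ under $\mu_{a+1}$ is at most
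\begin{equation}\label{hash}
\big(\tfrac12+2n^{-1/4}\big)^b\Pr_{F,F'\sim\mu_{a+1}}[\sigma_a(F)=\sigma_a(F')]+2^{-d_{a+1}}.
\end{equation}
The window graphs of $U_{a-1}$ are subgraphs of those of $U_a$. So deleting pool $a+1$ from a separated selection of order $a+1$ leaves a separated selection of order $a$. By Lemma \ref{windows}(a), $\mu_{a+1}$ is therefore pointwise at most $2^{\sqrt n}$ times the product of $\mu_a$ with the uniform choice from pool $a+1$. Under this product, pool $a+1$ adds an independent vector to $\sigma_a$. Thus the probability in (\ref{hash}) is at most $2^{2\sqrt n+10an^{3/4}-d_a}$.

Since $(1+4n^{-1/4})^b\le2^{6n^{3/4}}$ and $d_{a+1}=d_a+b$, the quantity (\ref{hash}) is at most $2^{(10a+7)n^{3/4}-d_{a+1}}$. By Markov's inequality, (P4) holds for $U_{a+1}$ with probability at least $1/2$. So some outcome satisfies both (P2) and (P4).
\end{proof}

{\bf Correcting the graph and counting the gates.} Proposition \ref{step} gives a circuit $U_B$ on all the qubits. Its matchings and probes use at most $2bW+nq(W+1)=O(n^2/\ell^3)$ gates. By (P3), the number of its other gates is the sum in Lemma \ref{numbers}. By Lemma \ref{insert}(a), adding a batch does not change the graph on the earlier batches, so the neighborhoods in $U_B\ket G$ are as described in Proposition \ref{step}.

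We correct the graph by appending copies of the following circuit. Let $v\ne0$, and let $J$ be a set of qubits disjoint from $v$. Collect the parity $v\cdot x$ on one qubit of $v$ with $|v|-1$ controlled-NOT gates, apply a CZ gate between this qubit and each qubit of $J$, and undo the controlled-NOT gates. This toggles all the edges between $v$ and $J$ with at most $|J|+2|v|$ CZ gates.

\begin{itemize}
\item There are $M$ pairs of qubits that lie in two different batches among $K_3,\dots,K_B$. We correct all of them by using this circuit once for each element of each $\mathcal D_a$. The cost is $O(Bn^{1.95})$.

\item The other $M'=\binom n2-M=O(n^2/B)$ pairs lie inside a batch or meet $V_2$. For them we use Lupanov's method. Order the qubits by batch. Cut each batch into consecutive groups of $h=\lfloor\ell-3\log\ell\rfloor$ qubits, with at most one shorter group per batch. For a group $S$, let $J_S$ be the set of qubits after $S$ that form such pairs with the qubits of $S$. Use the circuit above once for each nonzero vector on $S$, and correct the pairs inside $S$ one at a time. This costs at most $|J_S|+2h2^h+h^2$ gates. Since $\sum_S|J_S|\le M'/h+Bn$ and $2^h\le n/\ell^3$, the total is at most
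$$\frac{M'}h+O\Big(\frac{n^2}{\ell^3}\Big)=\frac{M'}\ell+O\Big(\frac{n^2\log\ell}{B\ell^2}\Big)=\frac{M'}\ell+o\Big(\frac{n^2}{\ell^2}\Big).$$
\end{itemize}

The state now has graph $G'$, and powers of $P$ turn it into $\ket{G'}$. Since $M+M'=\binom n2$, the total number of CZ gates is at most
\begin{equation}\label{total}
\frac{n^2}{2\ell}-\Big(\log\frac\lambda{\sqrt e}-o(1)\Big)\frac{n^2}{2\ell^2}.
\end{equation}
With $\lambda=4$, this proves Theorem \ref{thmC}(b). \qed

\section{Main results for real Clifford states}\label{real}

When the local gates are generated by $H$ and $Z$, each gate has two attached slots instead of four. This is still enough to go below $n^2/(2\log n)$, because $2>\sqrt e$.

\begin{thm}\label{thmR}
Allow only the gates $H$, $Z$ and CZ.
\begin{itemize}
\item[(a)] For $n\ge6$, all but a fraction $2^{-n/6}$ of the $n$-qubit real Clifford states need more than $\dfrac{n(n-6)}{2\log(11n)}$ CZ gates.
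\item[(b)] As $n\to\infty$,
$$D^r(n)\le\frac{n^2}{2\log n}-\Big(\log\frac2{\sqrt e}-o(1)\Big)\frac{n^2}{2\log^2n}.$$
\end{itemize}
In particular, for all large $n$,
$$\frac{n^2}{2(\log n+3.46)}\le f^r(n)\le D^r(n)\le\frac{n^2}{2(\log n+0.27)}.$$
\end{thm}

\begin{proof}
Take $\A=\{X,Z\}$, so that $\alpha=\lambda=2$.

(a) Real local Clifford gates permute $\{\pm X,\pm Z\}$ by conjugation. So (\ref{count}) holds, now with $\alpha^2\varphi=4e<11$. The $2^{n(n+1)/2}$ states used at the end of that proof are real.

(b) We first reduce to graph states with real local gates. Hadamard gates on a suitable set of qubits make the $X$-part of the stabilizer matrix invertible \cite{AG,VDD}. The stabilizer then has, for each $j$, a generator $\pm X_jZ^v$ or $\pm Y_jZ^v$ with $v_j=0$. The second kind is a purely imaginary matrix, so it cannot fix a nonzero real vector. After we correct the signs with $Z$ gates, the state is a graph state.

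With this choice of $\A$, the circuit of Section \ref{circuits} uses only CZ gates and the gates $\Lambda_j(X_i)=H_i\,\mathrm{CZ}(i,j)\,H_i$ until the last step. The state $\prod_iP_i^{t_i}\ket{G'}$ reached before that step is real. Hence each $t_i$ is even, and the last step uses only $Z$ gates. The bound is (\ref{total}) with $\lambda=2$.
\end{proof}

The known order of growth already rules out the conjecture $D^r(n)\le2n-3$ of \cite{LP} for large $n$. Part (a) gives an explicit range.

\begin{cor}
For every $n\ge42$ we have $D^r(n)\ge f^r(n)>2n$.
\end{cor}

\begin{proof}
It suffices that $n-6\ge4\log(11n)$. This holds at $n=42$ because $462<2^9$, and from there on the left side grows faster than the right side.
\end{proof}

\section{Conclusions}

\begin{itemize}
\item The numbers asked for in the two open problems of \cite{LP} are both $n^2/(2\log n)-\Theta(n^2/\log^2n)$. The same estimate holds for the largest CZ distance between two states, and for the cost of preparing almost every state.

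\item The lower bounds are explicit for every $n\ge6$. The upper bounds are asymptotic. They come from an existence proof that needs very large $n$, and we do not claim an efficient algorithm, a depth bound, or new exact values for small $n$.

\item We have not found the coefficient of the second term. It remains open whether the quantity $\delta$ of Table \ref{table1} has a limit, and whether this limit is smaller for real states than for all Clifford states.
\end{itemize}

\section*{Appendix: Two auxiliary estimates}

\begin{proof}[Proof of Lemma \ref{numbers}]
All implied constants are absolute. We have $\eta=\ell^{10}(1+O(\ell^{-2}))$. Suppose that the numbers before $k_c$ are at most $2\ell^9$. Then $2b\le N_c\le8n\ell^9$. For $1\le k\le2\ell^9$, Stirling's formula gives
$$\log\binom{N_c}k=k\log\frac{eN_c}k+O(\log\ell)=k\,(\ell+O(\log\ell)).$$
So $k_c$ exists and $k_c=\ell^9(1+O(\log\ell/\ell))\le2\ell^9$, which continues the induction. By minimality, $2^\eta\le\binom{N_c}{k_c}\le N_c2^\eta\le2^{\eta+2\ell}$.

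Put $u_c=\log(eN_c/(nk_c))=O(\log\ell)$. Then $k_c(\ell+u_c)=\eta+O(\ell)$, and therefore
$$Wk_c=\frac{b\,(1+O(\ell^{-2}))}{\ell+u_c}=\frac b\ell-\frac{b\,u_c}{\ell^2}+O\Big(\frac{b\log^2\ell}{\ell^3}\Big).$$
Hence the sum in the lemma equals
$$\frac M\ell-\frac{(Bb)^2}{\ell^2}\cdot\frac1B\sum_{c=3}^{B-1}\Big(1-\frac cB\Big)u_c+o\Big(\frac{n^2}{\ell^2}\Big).$$
For $c\ge5$ we have $N_c/k_c=\lambda b(c-4)(1+O(\log\ell/\ell))$, so $u_c=\log(\lambda e(c-4)/B)+O(\log\ell/\ell)$. Dropping the terms $c=3,4$ and replacing $1-c/B$ by $1-(c-4)/B$ changes the average by $O(\log\ell/B)=o(1)$. What remains is a Riemann sum. Since $(1-x)\log x$ is monotone and integrable on $(0,1]$, it converges to
$$\int_0^1(1-x)\log(\lambda ex)\,dx=\frac12\log(\lambda e)-\frac34\log e=\frac12\log\frac\lambda{\sqrt e}.$$
Finally, $Bb=n-O(B)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sampling}]
If $d=0$, take $\nu_y=\pi$. Otherwise let $w=\lceil n^{0.95}\rceil$, and split the coordinates into $\lceil d/w\rceil$ blocks of size at most $w$. On each block choose $10w$ vectors such that every nonzero linear form on the block equals $1$ on at least $w$ of them. Such vectors exist: by Hoeffding's inequality, uniformly random vectors fail for a given form with probability at most $e^{-3.2w}<2^{-w}$. Altogether we get a list of at most $20n$ vectors, each of weight at most $w$.

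Let $z$ be a sum of $w$ independent terms. Each term is $0$ with probability $1/2$ and is otherwise a uniform member of this list. For every $\xi\ne0$,
$$0\le\mathbb E(-1)^{\xi\cdot z}\le\Big(1-\frac w{20n}\Big)^w\le\beta:=\exp(-n^{0.9}/20).$$
Draw $\omega$ from $\pi$ independently of $z$. For an event $A$, put
$$g_A(y)=2^d\Pr[\omega\in A,\ \sigma(\omega)+z=y].$$
For uniform $y$, the mean of $g_A(y)$ is $\pi(A)$. By Parseval's identity, its variance is
$$\sum_{\xi\ne0}\Big(\mathbb E\,1_A(\omega)(-1)^{\xi\cdot\sigma(\omega)}\Big)^2\Big(\mathbb E(-1)^{\xi\cdot z}\Big)^2\le\beta^2\,2^d\sum_x\Pr[\omega\in A,\ \sigma(\omega)=x]^2\le\beta^2\,2^{n^{4/5}}.$$
Call $y$ {\em bad for $A$} if $|g_{A'}(y)-\pi(A')|>n^{-2}$ for some $A'\in\{A,\Omega\}\cup\mathcal E_0$. By Chebyshev's inequality, the fraction of such $y$ is at most $(n^3+2)\,n^4\beta^2\,2^{n^{4/5}}\le2^{-n^{4/5}}$.

Choose $s_1,\dots,s_w\in\F^d$ independently and uniformly. For fixed $y$ and $A$, the probability that at least $\sqrt n$ of the vectors $y+s_t$ are bad for $A$ is at most $(w\,2^{-n^{4/5}})^{\sqrt n}<2^{-5n}$. So we can fix the shifts in such a way that this happens for no $y\in\F^d$ and no $A\in\mathcal E\cup\{\Omega\}$. Let $\mathcal D$ consist of the shifts and the block vectors. Its total weight is at most $21nw$.

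To sample from $\nu_y$, choose $t$ uniformly among the at least $w-\sqrt n$ indices for which $y+s_t$ is not bad for $\Omega$. Then draw $\omega$ conditioned on $\sigma(\omega)+z=y+s_t$, an event of positive probability. The vector $\sigma(\omega)+y=z+s_t$ is a sum of at most $w+1$ elements of $\mathcal D$, which proves (a).

Given $t$, the probability of $A$ is $g_A(y+s_t)/g_\Omega(y+s_t)$. Unless $y+s_t$ is bad for $A$, this is at most
$$\frac{\pi(A)+n^{-2}}{1-n^{-2}}\le\pi(A)+\frac1n.$$
For $A\in\mathcal E_0$ the exception never occurs. For $A\in\mathcal E$ it occurs with probability at most $\sqrt n/(w-\sqrt n)\le n^{-1/4}-1/n$. This proves (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{LP} F. Latour and O. Perdomo, {\em Five-qubit states generated by Clifford gates}, arXiv:2210.17034 (2022).

\bibitem{BLM} S. Bravyi, J. A. Latone and D. Maslov, {\em 6-qubit optimal Clifford circuits}, npj Quantum Inf. {\bf 8}, 79 (2022).

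\bibitem{CDLP} A. Cabello, L. E. Danielsen, A. J. L\'opez-Tarrida and J. R. Portillo, {\em Optimal preparation of graph states}, Phys. Rev. A {\bf 83}, 042314 (2011).

\bibitem{KMY} S. Kumabe, R. Mori and Y. Yoshimura, {\em Complexity of graph-state preparation by Clifford circuits}, arXiv:2402.05874 (2024).

\bibitem{DJ} J. Davies and A. Jena, {\em Preparing graph states forbidding a vertex-minor}, arXiv:2504.00291 (2025).

\bibitem{PMH} K. N. Patel, I. L. Markov and J. P. Hayes, {\em Optimal synthesis of linear reversible circuits}, Quantum Inf. Comput. {\bf 8}, 282 (2008).

\bibitem{AG} S. Aaronson and D. Gottesman, {\em Improved simulation of stabilizer circuits}, Phys. Rev. A {\bf 70}, 052328 (2004).

\bibitem{T} S. Tamiya, {\em The worst-case depth of Clifford circuits is asymptotically $4n/\log_2n$}, arXiv:2612.11583 (2026).

\bibitem{Lo} S. A. Lozhkin, {\em Refined bounds on Shannon's function for complexity of circuits of functional elements}, Moscow Univ. Math. Bull. {\bf 77}, 144 (2022).

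\bibitem{GMV} T. Goubault de Brugi\`ere, S. Martiel and C. Vuillot, {\em A graph-state based synthesis framework for Clifford isometries}, arXiv:2212.06928 (2022).

\bibitem{ILL} R. Impagliazzo, L. A. Levin and M. Luby, {\em Pseudo-random generation from one-way functions}, Proc. 21st ACM Symposium on Theory of Computing, 12 (1989).

\bibitem{NN} J. Naor and M. Naor, {\em Small-bias probability spaces: efficient constructions and applications}, SIAM J. Comput. {\bf 22}, 838 (1993).

\bibitem{La} C. Lautemann, {\em BPP and the polynomial hierarchy}, Inform. Process. Lett. {\bf 17}, 215 (1983).

\bibitem{JS} S. Jukna and I. Sergeev, {\em Complexity of linear Boolean operators}, Found. Trends Theor. Comput. Sci. {\bf 9}, 1 (2013).

\bibitem{CF} P. Cartier and D. Foata, {\em Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Mathematics 85, Springer (1969).

\bibitem{FP} R. Fern\'andez and A. Procacci, {\em Cluster expansion for abstract polymer models. New bounds from an old approach}, Commun. Math. Phys. {\bf 274}, 123 (2007).

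\bibitem{VDD} M. Van den Nest, J. Dehaene and B. De Moor, {\em Graphical description of the action of local Clifford transformations on graph states}, Phys. Rev. A {\bf 69}, 022316 (2004).

\end{thebibliography}

\end{document}
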